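\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{prop}{Proposition}
\newtheorem{clm}{Claim}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\lm}{\lambda}
\newcommand{\var}{\operatorname{var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\En}{\mathcal E_T}
\newcommand{\Mx}{\mathcal M_T}
\newcommand{\HH}{\mathfrak H}
\newcommand{\wh}{\widehat}

\title[Fluctuations of Zeroes of Shift-Invariant GAFs]{Variance and Asymptotic Normality of the Number of Zeroes of Shift-Invariant Gaussian Analytic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

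\begin{document}

\begin{abstract}
We count the zeroes, in a rectangle $[-T,T]\times[a,b]$, of a Gaussian analytic function whose law is invariant under real shifts. For an arbitrary spectral measure we compute the variance of this count up to a bounded error, find its order of growth, and give a necessary and sufficient condition for the growth to be linear. We also give a necessary and sufficient condition for the central limit theorem, and show that it holds whenever the variance is linear. Both conditions, and the order of growth, are read off from a single explicit measure built from the spectral measure.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a Gaussian Analytic Function (GAF) in a horizontal strip, whose law does not change under real shifts, and let $N(T)$ be the number of its zeroes in $[-T,T]\times[a,b]$. The law of large numbers for $N(T)$ goes back to Paley and Wiener \cite[Ch.~X]{PW}, and was proved in full generality by Feldheim \cite{F1}. In \cite{F2} she showed that the variance $V(T)$ of $N(T)$ grows at least linearly and at most quadratically. She gave one sufficient condition for linear growth and others for faster growth, and pointed out that they leave a gap.

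Here we describe the fluctuations of $N(T)$ with no assumption on the spectral measure. We find $V(T)$ up to a bounded error (Theorem~\ref{thm: formula}), determine its order of growth and characterize the linear case (Theorem~\ref{thm: order}), and characterize the functions for which $N(T)$ is asymptotically normal (Theorem~\ref{thm: CLT}).

\subsection{Discussion}

For the zeroes of \emph{real stationary Gaussian processes}, the linear lower bound is due to Lachi\`eze-Rey \cite{LR} and to Assaf, Buckley and Feldheim \cite{ABF}. The latter authors proved, under a mild mixing hypothesis, that the first non-trivial Wiener chaos gives the order of the variance. They conjectured that the hypothesis is superfluous, and found a special frequency which this chaos does not see. In our setting there are two special frequencies, and the first non-trivial chaos does \emph{not} always give the order of the variance. We show that the first two always do.

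For the \emph{winding} of a stationary Gaussian process $\R\to\mathbb C$, Buckley and Feldheim \cite{BF} proved a Central Limit Theorem (CLT) when the covariance and its second derivative are in $L^2$, and asked what happens when the variance is not linear. Theorems~\ref{thm: order} and~\ref{thm: CLT} address the corresponding question for complex zeroes. For general \emph{local functionals of Gaussian fields}, the classical theorems of Breuer--Major \cite{BM} and Dobrushin--Major \cite{DM} assume integrability or regular variation of the covariance. Maini and Nourdin \cite{MN} gave a spectral condition sufficient for normality under long memory, and Gass \cite{Gass} gave spectral criteria for the variance and CLTs for nodal volumes. Gass remarks that a spectral condition separating the normal from the non-normal regime is missing. Condition~\eqref{eq: Feller} below is such a condition for our model.

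For \emph{particular GAFs}, Ai, Guo and Zhou \cite{AGZ} recently proved a functional CLT in long horizontal windows for the determinantal Hardy--Szeg\H{o} zeroes, and Zhu and Guo \cite{ZG} proved a CLT for a related model in thin annuli.

Our starting point is the chaos expansion of $\log|f|$, introduced in this subject by Sodin and Tsirelson \cite{ST} (see also \cite{NS}) and applied to zero counts in the disc by Buckley and Nishry \cite{BN}. From \cite{F2} we take the idea of working with the non-negative terms of the variance on the spectral side, and the fact that the weight in the first term has two zeroes. The new ingredients are that the second term cannot degenerate at these zeroes, and that, for a spectral measure without atoms, all the later terms are asymptotically normal.

\subsection{Definitions}

Let $f$ be a stationary GAF in $D=\{|\operatorname{Im}z|<\Delta\}$, $0<\Delta\le\infty$. That is, $f$ is a random analytic function whose values are jointly centred circular complex Gaussian, with
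\[
\E f(z)\overline{f(z')}=r(z-\overline{z'}),\qquad r(z)=\int_\R e^{-iz\lm}\,d\rho(\lm).
\]
The \emph{spectral measure} $\rho$ is positive, and $r(2iy)=\int e^{2y\lm}d\rho(\lm)<\infty$ for $|y|<\Delta$. (The frequencies in \cite{F2} differ from ours by a factor $2\pi$.) We always assume that $f$ is \emph{non-degenerate}, meaning that $\rho$ is not concentrated at one point.

Fix $-\Delta<a<b<\Delta$. For $T\ge1$ let $N=N(T)$ be the number of zeroes of $f$ in $R_T=[-T,T]\times[a,b]$, counted with multiplicity, and let $V=V(T)=\var N(T)$.

Write $\wh\mu(x)=\int e^{-ix\lm}d\mu(\lm)$, and let $\mu\star\mu$ be the image of $\mu\times\mu$ under $(\lm,\tau)\mapsto\lm-\tau$. We use the tilted probability measures $\rho_y$, their means and their Fourier transforms:
\[
d\rho_y(\lm)=\frac{e^{2y\lm}}{r(2iy)}\,d\rho(\lm),\qquad m(y)=\int\lm\,d\rho_y(\lm),\qquad
w_y(x)=\wh{\rho_y}(x)=\frac{r(x+2iy)}{r(2iy)} .
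\]
We put $\dot w_y=\partial_yw_y$. Note that $\partial_y\log r(2iy)=2m(y)$ and $m'(y)=2\var(\rho_y)>0$. The main object of the paper is the finite positive measure
\begin{equation}\label{eq: sigma}
\sigma=|g|\,\rho+\rho_a\star\rho_a,\qquad\text{where}\quad
g(\lm)=\left[\frac{\partial}{\partial y}\,\frac{e^{2y\lm}}{r(2iy)}\right]_{y=a}^{y=b}.
\end{equation}
The function $g$ has exactly two real zeroes $\zeta_1,\zeta_2$, which we call the \emph{special frequencies}. Finally, let $Q_j=[\frac jT,\frac{j+1}T)$ for $j\in\Z$.

Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $\rho$, $a$ and $b$. Any further dependence is shown by a subscript.

\subsection{Results}

We first recall the theorem that we improve. It is not used in the proofs.

\begin{thma}[Feldheim \cite{F2}]\label{thm: A}
The limit $L=\lim_{T\to\infty}V(T)/T$ exists in $(0,\infty]$. It is finite if $\rho$ has a density $p$ such that $(1+\lm^2)e^{2y\lm}p(\lm)\in L^2(\R)$ for $y\in\{a,b\}$.
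\end{thma}

Our first result expresses the variance through a single non-negative kernel.

\begin{thm}\label{thm: formula}
Let $K=\sum_{k\ge1}K_k$, where $K_k=|w_b^{k-1}\dot w_b-w_a^{k-1}\dot w_a|^2$. Then $K$ is bounded, and
\[
V(T)=\frac1{16\pi^2}\int_{-2T}^{2T}(2T-|x|)K(x)\,dx+O(1).
\]
In particular, $L=\frac1{8\pi^2}\int_\R K$, whether or not the integral is finite.
\end{thm}

The second result closes the gap left in \cite{F2}.

\begin{thm}\label{thm: order}
For all large $T$,
\[
V(T)\asymp T^2\sum_{j\in\Z}\sigma(Q_j)^2 .
\]
Moreover, the following are equivalent:
\begin{enumerate}[label={\rm(\roman*)}]
\item $L<\infty$;
\item $\sigma$ has a density in $L^2(\R)$;
\item $\rho$ has a density $p$ such that $gp\in L^2(\R)$, and $\int_\R|r(x+2ia)|^4dx<\infty$.
\end{enumerate}
\end{thm}

Thus the variance has the same order as that of a sum of independent terms with standard deviations $T\sigma(Q_j)$. Our main result says that the CLT holds exactly when each of these terms would be negligible.

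\begin{thm}\label{thm: CLT}
Let $T\to\infty$, possibly along a sequence. Then $N^*=(N-\E N)/\sqrt V$ converges in law to the standard normal distribution if and only if
\begin{equation}\label{eq: Feller}
\frac{\max_j\sigma(Q_j)^2}{\sum_j\sigma(Q_j)^2}\longrightarrow0 .
\end{equation}
In particular, the CLT holds whenever $L<\infty$.
\end{thm}

\begin{rmk}
Wherever $|w_a|,|w_b|<1$, summing the geometric series gives
\[
K=\frac{|\dot w_a|^2}{1-|w_a|^2}+\frac{|\dot w_b|^2}{1-|w_b|^2}-2\operatorname{Re}\frac{\dot w_b\overline{\dot w_a}}{1-w_b\overline{w_a}} .
\]
Kernels like the first two terms appear in the variance of the winding \cite{BF}.
\end{rmk}

\begin{rmk}
Condition (iii) holds if $(1+|\lm|)e^{2y\lm}p(\lm)\in L^2(\R)$ for $y\in\{a,b\}$, so one power of $\lm$ can be dropped from Theorem~\ref{thm: A}. If $p$ is square integrable near $\zeta_1$ and $\zeta_2$, this weaker condition is also necessary. The lack of symmetry in \eqref{eq: sigma} and (iii) is only apparent: the proofs work with any $\rho_y$, $y\in[a,b]$, in place of $\rho_a$.
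\end{rmk}

\begin{rmk}
Section~\ref{sec: examples} shows that neither requirement in (iii) can be omitted, and that the CLT can hold with $V(T)\asymp T^\gamma$ for every $\gamma\in[1,2)$. It also settles the case $p(\lm)=|\lm|^{-1/2}\mathbf 1_{[-1,1]}(\lm)$, which is named in \cite{F2} as undecided. We identify non-normal limit laws only for power singularities. In general, when $\rho$ has no atoms, Proposition~\ref{prop: structure} reduces their study to a Gaussian polynomial of degree four.
\end{rmk}

Section~\ref{sec: pre} collects general tools, whose proofs are in Appendices~\ref{app: energy} and~\ref{app: chaos}. Theorems~\ref{thm: formula}, \ref{thm: order} and~\ref{thm: CLT} are proved in Sections~\ref{sec: formula}, \ref{sec: order} and~\ref{sec: CLT} respectively.

\section{Preliminaries}\label{sec: pre}

\subsection{Tools from harmonic analysis}

For a finite positive measure $\mu$ and a bounded function $F$ put
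\[
\En(\mu)=\sum_j\mu(Q_j)^2,\qquad \Mx(\mu)=\max_j\mu(Q_j),\qquad
\|F\|_{q,T}=\Big(\frac1{4T}\int_{-2T}^{2T}|F|^q\Big)^{1/q}.
\]
Both $\En^{1/2}$ and $\Mx$ are monotone and subadditive. Let
\[
S_T(u)=\int_{-T}^Te^{-ixu}dx=\frac{2\sin Tu}u .
\]
Then $|uS_T(u)|\le2$, and $S_T(u)\ge T$ for $|u|\le1/T$. For a finite real measure $\mu$,
\begin{equation}\label{eq: Parseval}
\iint S_T(\lm-\tau)^2d\mu(\lm)d\mu(\tau)=\int_{-2T}^{2T}(2T-|x|)\,|\wh\mu(x)|^2dx .
\end{equation}

\begin{lem}\label{lem: energy}
Let $\mu$ be a finite positive measure. The constants in {\rm(i)--(iii)} are absolute.
\begin{enumerate}[label={\rm(\roman*)}]
\item Each of the following is comparable to $\En(\mu)$:
\[
(\mu\star\mu)\big([-\tfrac1{4T},\tfrac1{4T}]\big),\qquad \Mx(\mu\star\mu),\qquad
T^{-2}\iint S_T(\lm-\tau)^2d\mu\,d\mu,\qquad \|\wh\mu\|_{2,T}^2 .
\]
\item If $\mu'$ is a real measure and $|\mu'|\le\mu$, then $\|\wh{\mu'}\|_{q,T}\lesssim\|\wh\mu\|_{q,T}$ for $q=2,4$.
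\item The operator on $L^2(\mu)$ with kernel $S_T(\lm-\tau)$ has norm $\asymp T\Mx(\mu)$.
\item $\En(\mu)\to0$ if and only if $\mu$ has no atoms. The quantity $T\En(\mu)$ is bounded above if and only if $\mu$ has a density in $L^2$, and is bounded away from zero if $\mu\ne0$.
\end{enumerate}
\end{lem}

\subsection{Tools from Gaussian analysis}

We refer to \cite{Jan,NP} for Wiener chaos. Let $\HH$ be a real separable Gaussian Hilbert space, and let $I_q(h)$ be the multiple integral of a symmetric tensor $h\in\HH^{\otimes q}$. Such a tensor defines operators $\HH^{\otimes\ell}\to\HH^{\otimes(q-\ell)}$ for $1\le\ell<q$. We denote the largest of their norms by $\|h\|_\op$.

\begin{lem}\label{lem: chaos}
Fix $M$, and let $F_n=\sum_{q=2}^MI_q(h_{q,n})$ be bounded in $L^2$.
\begin{enumerate}[label={\rm(\roman*)}]
\item Let $d\ge1$, let $Y_n$ be the sum of the terms with $q\le d$, and let $Z_n=F_n-Y_n$. If $\|h_{q,n}\|_\op\to0$ for all $q>d$, then for each $t\in\R$,
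\[
\E e^{itF_n}=e^{-t^2\E Z_n^2/2}\,\E e^{itY_n}+o(1).
\]
\item If $F_n$ converges in law to a normal distribution, possibly degenerate, then $\|h_{q,n}\|_\op\to0$ for all $q$.
\end{enumerate}
\end{lem}

We apply this as follows. Realize $f(z)=W(e^{-iz\,\cdot})$, where $W$ is a complex-linear isometry from $L^2(\rho)$ onto a space of circular complex Gaussian variables. Let $\HH$ be spanned by the real and imaginary parts of these variables. Its complexification is the orthogonal sum of two copies of $L^2(\rho)$, embedded by $h\mapsto W(h)$ and $h\mapsto\overline{W(\bar h)}$.

Write $\rho^{n}$ for the $n$-fold product measure. Let $\kappa(\lm_1,\dots,\lm_k;\tau_1,\dots,\tau_k)\in L^2(\rho^{2k})$ be symmetric in the $\lm$'s and in the $\tau$'s. We regard it as a tensor, with the $\lm$'s in the first copy and the $\tau$'s in the second. Let $\tilde\kappa$ be its symmetrization and put $I(\kappa)=I_{2k}(\tilde\kappa)$. Then, with $\mathsf L_k$ the Laguerre polynomials,
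\begin{equation}\label{eq: Wick}
\E|I(\kappa)|^2=k!^2\|\kappa\|^2,\qquad
I(h^{\otimes k}\otimes\bar h^{\otimes k})=(-1)^kk!\,\mathsf L_k(|W(h)|^2)\quad\text{if }\|h\|=1 .
\end{equation}
Each division of the $2k$ variables into two non-empty groups makes $\kappa$ the kernel of an integral operator. Let $\|\kappa\|_\op\le\|\kappa\|$ be the largest norm of these operators. The operators defined by $\tilde\kappa$ are finite block matrices whose non-zero blocks are $\binom{2k}k^{-1}$ times the operators defined by $\kappa$, and each of the latter occurs as a block. Hence $\|\tilde\kappa\|_\op\asymp_k\|\kappa\|_\op$.

\section{Theorem \ref{thm: formula}: A Formula for the Variance}\label{sec: formula}

\subsection{The chaos expansion}

For $k\ge1$ write $\Lambda=\sum_1^k\lm_l$, $\Theta=\sum_1^k\tau_l$, $s=\Lambda+\Theta$ and $u=\Lambda-\Theta$. Suppressing $k$ in the first two symbols, define
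\begin{gather*}
\phi_y(s)=\frac{e^{ys}}{r(2iy)^k},\qquad A_y(s)=\partial_y\phi_y(s)=(s-2km(y))\,\phi_y(s),\\
G_k=A_b-A_a,\qquad H_k=\int_a^b\phi_y\,dy .
\end{gather*}
Note that $G_1(2\lm)=g(\lm)$, and that
\begin{equation}\label{eq: tilt}
\phi_y(s)^2\,d\rho^{2k}=d\rho_y^{2k},\qquad \phi_y(2\Lambda)\,d\rho^k=d\rho_y^k .
\end{equation}

\begin{prop}\label{prop: expansion}
We have the orthogonal expansion $N-\E N=\sum_{k\ge1}N_k$ in $L^2$, where
\[
N_k=\frac{(-1)^{k+1}}{4\pi k\cdot k!}\,I(\kappa_k),\qquad
\kappa_k=S_T(u)\big(G_k(s)-u^2H_k(s)\big).
\]
In particular, $V=\sum_kV_k$ with $V_k=\var N_k=\|\kappa_k\|^2/(16\pi^2k^2)$.
\end{prop}

\begin{proof}
For $z=x+iy$, the variable $\xi(z)=f(z)/\sqrt{r(2iy)}$ is a standard complex Gaussian. The Laguerre expansion $\log t=\mathrm{const}-\sum_{k\ge1}\mathsf L_k(t)/k$ in $L^2(e^{-t}dt)$, together with \eqref{eq: Wick}, gives
\[
\log|\xi(z)|-\E\log|\xi(z)|=\sum_{k\ge1}\frac{(-1)^{k+1}}{2k\cdot k!}\,I(e_{k,z}),\qquad e_{k,z}=e^{-ixu}\phi_y(s).
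\]
For $\psi\in C_c^\infty(D)$, the sum $n(\psi)$ of $\psi$ over the zeroes of $f$ equals $\frac1{2\pi}\int\nabla^2\psi\,\log|f|\,dx\,dy$. So $n(\psi)\in L^2$, and its non-constant chaotic components have the form in the statement, with kernels
\[
\int\nabla^2\psi\cdot e_{k,z}\,dx\,dy=\int\psi\cdot e^{-ixu}\big(\partial_y^2\phi_y(s)-u^2\phi_y(s)\big)\,dx\,dy .
\]
Let $\psi$ decrease pointwise to $\mathbf 1_{R_T}$. By dominated convergence $n(\psi)\to N$ in $L^2$, so the kernels converge in $L^2(\rho^{2k})$ to those of $N$. They also converge pointwise to $\kappa_k$.
\end{proof}

\subsection{The variance of one term}

The function $\log r(2iy)$ is uniformly convex on $[a,b]$. Hence for $y,y'\in[a,b]$,
\begin{equation}\label{eq: convex}
\phi_y\phi_{y'}=\Big(\frac{r(iy+iy')^2}{r(2iy)\,r(2iy')}\Big)^k\phi_{(y+y')/2}^2\le e^{-ck(y-y')^2}\phi_{(y+y')/2}^2 .
\end{equation}
Under $\rho_y^{2k}$, both $u$ and $s-2km(y)$ are centred sums of $2k$ independent variables, so their second moments are $O(k)$, uniformly in $y\in[a,b]$. By \eqref{eq: tilt} and \eqref{eq: convex} we obtain, in $L^2(\rho^{2k})$,
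\begin{equation}\label{eq: norms}
\|G_k\|^2\lesssim k,\qquad\|H_k\|^2\lesssim k^{-1/2},\qquad\|uH_k\|^2\lesssim k^{1/2}.
\end{equation}

\begin{clm}\label{clm: Vk}
Uniformly in $k$ and $T$,
\[
V_k=\frac1{16\pi^2}\int_{-2T}^{2T}(2T-|x|)K_k(x)\,dx+O(k^{-3/2}).
\]
\end{clm}

\begin{proof}
Since $|uS_T|\le2$, the bounds \eqref{eq: norms} give
\[
\big|\|\kappa_k\|^2-\|S_TG_k\|^2\big|\le8\|G_k\|\|H_k\|+4\|uH_k\|^2\lesssim k^{1/2}.
\]
By \eqref{eq: tilt}, $\int G_k(2\Lambda)e^{-ix\Lambda}d\rho^k=[\partial_y\,w_y(x)^k]_{y=a}^{y=b}$. So \eqref{eq: Parseval} yields
\[
\int S_T(u)^2G_k(2\Lambda)G_k(2\Theta)\,d\rho^{2k}=k^2\int_{-2T}^{2T}(2T-|x|)K_k(x)\,dx .
\]
As $2\Lambda=s+u$ and $2\Theta=s-u$, it is enough to prove that
\begin{equation}\label{eq: goal}
\int u^{-2}\,\big|G_k(s)^2-G_k(s+u)G_k(s-u)\big|\,d\rho^{2k}\lesssim1,
\end{equation}
where the integrand is taken to be zero for $u=0$. Expanding, the difference in \eqref{eq: goal} equals $u^2\phi_a(s)^2+u^2\phi_b(s)^2-X$, where
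\[
X=2A_a(s)A_b(s)-A_a(s+u)A_b(s-u)-A_a(s-u)A_b(s+u).
\]
The first two terms contribute at most $2$. To treat $X$, note that \eqref{eq: convex} implies
\begin{equation}\label{eq: cross}
\int(k^2+s^2)\,\phi_a\phi_b\,d\rho^{2k}\lesssim k^2e^{-ck}\lesssim1 .
\end{equation}

\emph{The region $|u|\le1$.} With $\alpha=s-2km(a)$, $\beta=s-2km(b)$ and $\delta=b-a$,
\[
X=2\phi_a(s)\phi_b(s)\big[\alpha\beta-(\alpha\beta-u^2)\cosh\delta u+u(\beta-\alpha)\sinh\delta u\big].
\]
Thus $|X|\lesssim u^2(k^2+s^2)\phi_a\phi_b$, and \eqref{eq: cross} applies.

\emph{The region $|u|>1$.} The first term of $X$ is again covered by \eqref{eq: cross}. By \eqref{eq: tilt} and symmetry, each of the other two contributes $4\E\big[u^{-2}\mathbf 1_{|u|>1}|P_aP_b|\big]$. Here $P_a,P_b$ are independent, $P_y$ has the law of $\Lambda-km(y)$ under $\rho_y^k$, and $u=P_a-P_b-k(m(b)-m(a))$. Since $m(b)>m(a)$, we have $k\lesssim|u|+|P_a|+|P_b|$, and hence
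\[
u^{-2}\mathbf 1_{|u|>1}\lesssim k^{-2}(1+P_a^2+P_b^2).
\]
As $\E P_y^4\lesssim k^2$, the contribution is $O(1)$.
\end{proof}

\subsection{Summing the series}

We have $\dot w_y(x)=2\int(\lm-m(y))(e^{-ix\lm}-w_y(x))\,d\rho_y(\lm)$. By Cauchy--Schwarz, $|\dot w_y|^2\le4\var(\rho_y)(1-|w_y|^2)$. Therefore, uniformly in $M\ge0$,
\begin{equation}\label{eq: tail K}
\sum_{k>M}K_k\le2\sum_{y\in\{a,b\}}\sum_{k>M}|w_y|^{2k-2}|\dot w_y|^2\lesssim|w_a|^{2M}+|w_b|^{2M}.
\end{equation}
This remains true where $|w_y|=1$, because $\dot w_y=0$ there. The case $M=0$ shows that $K$ is bounded. Summing Claim~\ref{clm: Vk} over $k$ gives the formula of Theorem~\ref{thm: formula}, and monotone convergence gives the value of $L$. \qed

\section{Theorem \ref{thm: order}: The Order of the Variance}\label{sec: order}

\subsection{The special frequencies}

The first assertion of the next claim is from \cite{F2}. The second is the reason why two terms of the expansion suffice.

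\begin{clm}\label{clm: special}
The function $g$ has exactly two real zeroes. If $\zeta$ is one of them, then $G_2(4\zeta)\ne0$.
\end{clm}

\begin{proof}
The equation $g(\lm)=0$ reads
\[
\frac{r(2ia)}{r(2ib)}\,e^{2(b-a)\lm}=\frac{\lm-m(a)}{\lm-m(b)} .
\]
The left side increases from $0$ to $\infty$. The right side decreases from $1$ to $0$ on $(-\infty,m(a)]$, is negative on $(m(a),m(b))$, and decreases from $\infty$ to $1$ on $(m(b),\infty)$. So there are exactly two solutions.

Let $\varphi(y)=e^{2y\zeta}/r(2iy)$, so that $\varphi'=2(\zeta-m)\varphi$. If $g(\zeta)=0$ then $\varphi'(a)=\varphi'(b)$, and
\[
G_2(4\zeta)=\big[(\varphi^2)'\big]_a^b=2\varphi'(a)\,\big(\varphi(b)-\varphi(a)\big).
\]
If either factor vanished, the identity $(\zeta-m(a))\varphi(a)=(\zeta-m(b))\varphi(b)$ would force $m(a)=m(b)$, which is false.
\end{proof}

Fix compact intervals $U_j$ centred at $\zeta_j$ such that $G_2(4\lm)\ne0$ for $\lm\in U_j$. Put
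\[
U=U_1\cup U_2,\qquad\mu_j=\rho|_{U_j},\qquad\nu=|g|\rho,\qquad d\nu_k(\Lambda)=|G_k(2\Lambda)|\,d\rho^{*k}(\Lambda),
\]
so that $\nu_1=\nu$. By continuity and the behaviour of $g$ at $\pm\infty$, we have $|g(\lm)|\asymp(1+|\lm|)(e^{2a\lm}+e^{2b\lm})$ outside $U$. This gives the first two of the following inequalities between measures, valid for $y\in[a,b]$. The last one follows from the choice of $U_j$.
\begin{equation}\label{eq: dominate}
\rho_y|_{\R\setminus U}\lesssim\nu,\qquad(1+|\lm|)\rho_y\lesssim\mu_1+\mu_2+\nu,\qquad\mu_j\lesssim\rho_a,\qquad\mu_j*\mu_j\lesssim\nu_2 .
\end{equation}

\subsection{A factorization of the kernels}

\begin{clm}\label{clm: factor}
For each fixed $k$, the difference
\[
\kappa_k-\sgn\big(G_k(2\Lambda)\big)\,|G_k(2\Lambda)|^{1/2}\,S_T(u)\,|G_k(2\Theta)|^{1/2}
\]
is bounded in $L^2(\rho^{2k})$, uniformly in $T$. Consequently,
\begin{equation}\label{eq: factor}
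V_k+1\asymp_kT^2\En(\nu_k)+1,\qquad\|\kappa_1\|_\op+1\asymp T\Mx(\nu)+1 .
\end{equation}
\end{clm}

\begin{proof}
The term $S_Tu^2H_k$ is bounded in $L^2$ by \eqref{eq: norms}. Where $|u|>1$ we have $|S_T|\le2$, and both $G_k(s)$ and $|G_k(2\Lambda)G_k(2\Theta)|^{1/2}$ belong to $L^2(\rho^{2k})$.

Where $|u|\le1$, put $\alpha=G_k(s+u)$ and $\beta=G_k(s-u)$. Since $\big|\alpha-\sgn(\alpha)|\alpha\beta|^{1/2}\big|\le|\alpha-\beta|$, the mean value theorem gives
\[
\big|G_k(s)-\sgn(\alpha)|\alpha\beta|^{1/2}\big|\lesssim_k|u|\,(1+|s|)(e^{as}+e^{bs}).
\]
After multiplication by $|S_T(u)|\le2/|u|$, this is bounded by a fixed function in $L^2(\rho^{2k})$.

The factorized kernel has the same $L^2$ norm as $S_T(\Lambda-\Theta)$ in $L^2(\nu_k\times\nu_k)$. For $k=1$ it has the same operator norm as $S_T(\lm-\tau)$ on $L^2(\nu)$. So \eqref{eq: factor} follows from Lemma~\ref{lem: energy}(i) and (iii).
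\end{proof}

\subsection{Upper and lower bounds}

From now on we write $v=\En(\sigma)$. The Fourier transform of $\rho_a\star\rho_a$ is $|w_a|^2$, so Lemma~\ref{lem: energy} gives
\begin{equation}\label{eq: v}
v\asymp\En(\nu)+\|w_a\|_{4,T}^4,\qquad v\gtrsim1/T .
\end{equation}
Since $\wh\nu$ is bounded, $\|\wh\nu\|_{4,T}^4\lesssim\|\wh\nu\|_{2,T}^2\asymp\En(\nu)$. The function $\dot w_y$ is the Fourier transform of $2(\lm-m(y))\rho_y$. Hence \eqref{eq: dominate} and Lemma~\ref{lem: energy}(ii) give, for $y\in\{a,b\}$,
\begin{equation}\label{eq: L4}
\|w_y\|_{4,T}^4+\|\dot w_y\|_{4,T}^4\lesssim\En(\nu)+\|\wh{\mu_1}\|_{4,T}^4+\|\wh{\mu_2}\|_{4,T}^4\lesssim v .
\end{equation}

\emph{Upper bound.} By \eqref{eq: factor} and \eqref{eq: v}, $V_1\lesssim T^2v$. By \eqref{eq: tail K} with $M=2$ and the definition of $K_2$,
\[
\sum_{k\ge2}K_k\lesssim\sum_{y\in\{a,b\}}\big(|w_y|^4+|\dot w_y|^4\big).
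\]
So Claim~\ref{clm: Vk} and \eqref{eq: L4} give $\sum_{k\ge2}V_k\lesssim T^2v$.

\emph{Lower bound.} By \eqref{eq: dominate}, $\|\wh{\mu_j}\|_{4,T}^4\asymp\En(\mu_j*\mu_j)\lesssim\En(\nu_2)$. Together with \eqref{eq: v} and the first inequality in \eqref{eq: L4}, this gives $v\lesssim\En(\nu)+\En(\nu_2)$. By \eqref{eq: factor}, $T^2v\lesssim V_1+V_2+1$. Since $T^2v\to\infty$, we conclude that for large $T$,
\[
V\asymp V_1+V_2\asymp T^2v .
\]

\subsection{Linear variance}

The equivalence of (i) and (ii) now follows from Lemma~\ref{lem: energy}(iv). Condition (ii) says that $\nu$ has a density in $L^2$ and that $w_a\in L^4(\R)$, so it follows from (iii). Conversely, if $w_a\in L^4$ then $\En(\rho_a)\lesssim\|w_a\|_{4,T}^2\to0$, so $\rho$ has no atoms. As $g$ has only two zeroes, the absolute continuity of $\nu$ then implies that of $\rho$, and (iii) follows. \qed

\section{Theorem \ref{thm: CLT}: Asymptotic Normality}\label{sec: CLT}

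Throughout this section $T$ is large, so that $V\asymp T^2v$.

\subsection{The tail of the expansion}

The following bound does not require the covariance to decay.

\begin{clm}\label{clm: tail}
Uniformly in $M\ge2$ and $T$, we have $\sum_{k>M}V_k\lesssim M^{-1/2}V$.
\end{clm}

\begin{proof}
Let $w=w_y$ with $y\in\{a,b\}$. By Claim~\ref{clm: Vk}, \eqref{eq: tail K} and \eqref{eq: L4}, it is enough to prove
\begin{equation}\label{eq: local}
\int_J|w|^{2M}\lesssim M^{-1/2}\int_J|w|^4
\end{equation}
for every closed interval $J$ of length between $t_0/2$ and $t_0$, where $t_0\le1$ is a constant of our choice.

Put $d=(1-|w|^2)^{1/2}$. Since $2d(x)^2=\int|1-e^{ixu}|^2\,d(\rho_y\star\rho_y)(u)$, the function $d$ is even and subadditive. Also $d(x)^2\sim\var(\rho_y)x^2$ as $x\to0$, and $|w|^2$ is Lipschitz. Choose $t_0$ so that $d(x)\ge c|x|$ for $|x|\le t_0$, and so that $|w|^2$ varies by at most $1/4$ on each interval of length $t_0$.

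If $|w|^2\le1/2$ on $J$, then \eqref{eq: local} is clear. Otherwise $|w|^2\ge1/4$ on $J$, so $\int_J|w|^4\gtrsim1$. Let $x_0$ minimize $d$ on $J$. For $x\in J$,
\[
c|x-x_0|\le d(x-x_0)\le d(x)+d(x_0)\le2d(x).
\]
Hence $|w(x)|^{2M}\le e^{-Mc^2(x-x_0)^2/4}$, and \eqref{eq: local} follows.
\end{proof}

\subsection{Operator norms}

In this subsection $\rho$ has no atoms. Then $\sigma$ has none either, and $v\to0$. For $y\in\{a,b\}$ put
\[
\pi_y=(\lm-m(y))^2\rho_y,\qquad\eta_y=\|\wh{\pi_y}\|_{2,T},\qquad\theta_y=\|w_y\|_{4,T}.
\]
By Lemma~\ref{lem: energy}, $\eta_y\to0$. By \eqref{eq: L4}, $\theta_y\lesssim v^{1/4}$.

\begin{clm}\label{clm: op}
For each fixed $k$,
\[
\|\kappa_k\|_\op^2\lesssim_k1+T^2\sum_{y\in\{a,b\}}\ \max_{1\le\ell<2k}\|\wh{\pi_y}\,w_y^{\ell-1}\|_{1,T}\,\|w_y^{2k-\ell}\|_{1,T}.
\]
\end{clm}

\begin{proof}
Up to a term bounded in $L^2$, the kernel $\kappa_k$ is a signed sum of the $4k$ kernels $S_T(u)(t-m(y))\phi_y(s)$, where $y\in\{a,b\}$ and $t$ is one of the $2k$ variables. The factor $(t-m(y))\phi_y(s)$ is a product of functions of single variables, so it can be absorbed into the measure. We are left with the kernel $S_T(u)$, where $t$ has measure $\pi_y$ and every other variable has measure $\rho_y$.

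Divide the variables into two groups, the first containing $t$ and having $\ell$ members. Write $u=u_1+u_2$ accordingly. Since $S_T(u)=\int_{-T}^Te^{-ixu_1}e^{-ixu_2}dx$, the operator factors through $L^2[-T,T]$. Its norm is at most $\|B_1\|\|B_2\|$, where $B_n$ maps $h\in L^2[-T,T]$ to the function $\wh h(u_n)$ of the $n$-th group of variables.

Now $B_n^*B_n$ is a convolution operator restricted to $[-T,T]$. Its kernel has modulus $|\wh{\pi_y}w_y^{\ell-1}|$ for $n=1$ and $|w_y|^{2k-\ell}$ for $n=2$. So $\|B_n\|^2$ is at most the integral of this modulus over $[-2T,2T]$.
\end{proof}

\begin{clm}\label{clm: three}
Let $T\to\infty$, possibly along a sequence. Then:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\|\kappa_1\|_\op=o(\sqrt V)$ if and only if $\Mx(\nu)=o(\sqrt v)$;
\item $\|\kappa_2\|_\op=o(\sqrt V)$ if and only if $\En(\rho_a)=o(\sqrt v)$;
\item $\|\kappa_k\|_\op=o(\sqrt V)$ for every $k\ge3$.
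\end{enumerate}
\end{clm}

\begin{proof}
Item (i) follows from \eqref{eq: factor}. For the other items we use H\"older's inequality and $|w_y|\le1$, which give $\|w_y^n\|_{1,T}\le\theta_y^{\min(n,4)}$.

\emph{Item} (iii). For $\ell=1$, the product in Claim~\ref{clm: op} is at most $\eta_y\theta_y^4$. For $\ell\ge2$, the exponents $\ell-1$ and $2k-\ell$ are positive and their sum is at least $5$. As $\wh{\pi_y}$ is bounded, the product is then $O(\theta_y^5)$. In both cases it is $o(v)$.

\emph{Item} (ii), \emph{sufficiency.} For $k=2$ and $\ell\in\{1,2,3\}$, the product is at most $\eta_y\theta_y^{\ell-1}\theta_y^{4-\ell}\lesssim\eta_yv^{3/4}$. So we must show that $\eta_y^2\asymp\En(\pi_y)$ is $o(\sqrt v)$.

On $U$ we have $\pi_y\lesssim\rho_a$, and the hypothesis applies. Outside $U$, let $\pi_y'=(\lm-m(y))^4\rho_y$, a finite measure without atoms. By Cauchy--Schwarz and \eqref{eq: dominate}, $\pi_y(Q_j\setminus U)^2\lesssim\nu(Q_j)\,\pi_y'(Q_j)$. Summing over $j$,
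\[
\En(\pi_y|_{\R\setminus U})\lesssim\En(\nu)^{1/2}\,\En(\pi_y')^{1/2}=o(\sqrt v).
\]

\emph{Item} (ii), \emph{necessity.} Let $\Omega_j=\{(\lm,\tau)\in U_j^2:|\lm-\tau|\le\frac1{4T}\}$. By Lemma~\ref{lem: energy}(i), $\rho^2(\Omega_j)\asymp\En(\mu_j)$. If $(\lm_1,\tau_1)$ and $(\lm_2,\tau_2)$ lie in $\Omega_j$, then $|u|\le\frac1{2T}$ and $s/4\in U_j$. By the choice of $U_j$, on this set $\kappa_2$ has constant sign and $|\kappa_2|\gtrsim T$.

Divide the variables into $(\lm_1,\tau_1)$ and $(\lm_2,\tau_2)$, and test the operator on $\mathbf 1_{\Omega_j}$. We get $\|\kappa_2\|_\op\gtrsim T\En(\mu_j)$. So $\|\kappa_2\|_\op=o(\sqrt V)$ implies $\En(\mu_j)=o(\sqrt v)$. By \eqref{eq: dominate} and $v\to0$,
\[
\En(\rho_a)\lesssim\En(\mu_1)+\En(\mu_2)+\En(\nu)=o(\sqrt v)+O(v)=o(\sqrt v).\qedhere
\]
\end{proof}

Only the first two terms can therefore obstruct normality.

\begin{prop}\label{prop: structure}
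Suppose that $\rho$ has no atoms, and let $Y=(N_1+N_2)/\sqrt V$. Then for each $t\in\R$,
\[
\E e^{itN^*}=e^{-t^2(1-\E Y^2)/2}\,\E e^{itY}+o(1),\qquad T\to\infty .
\]
\end{prop}

\begin{proof}
Fix $M\ge3$. By Claim~\ref{clm: three}(iii), we may apply Lemma~\ref{lem: chaos}(i) with $d=4$ to $V^{-1/2}\sum_{k\le M}N_k$. By Claim~\ref{clm: tail}, this sum is within $O(M^{-1/4})$ of $N^*$ in $L^2$, uniformly in $T$. Let $T\to\infty$ and then $M\to\infty$.
\end{proof}

\subsection{Conclusion of the proof}

Suppose first that $\rho$ has an atom. Then $\sigma$ has an atom at $0$, so $\Mx(\sigma)\asymp1\asymp v$ and \eqref{eq: Feller} fails. Also $V\asymp T^2$, $\E N\lesssim T$ and $N\ge0$. Thus $N^*$ is bounded below by a constant, and the CLT fails as well.

Now suppose that $\rho$ has no atoms. By Lemma~\ref{lem: energy}(i), $\Mx(\sigma)\asymp\Mx(\nu)+\En(\rho_a)$. So by Claim~\ref{clm: three}, condition \eqref{eq: Feller} is equivalent to
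\begin{equation}\label{eq: small op}
\|\kappa_1\|_\op+\|\kappa_2\|_\op=o(\sqrt V).
\end{equation}
If \eqref{eq: small op} holds, then Lemma~\ref{lem: chaos}(i) with $d=1$ gives $\E e^{itY}=e^{-t^2\E Y^2/2}+o(1)$. Proposition~\ref{prop: structure} then gives the CLT.

Conversely, suppose that the CLT holds. Every subsequence has a further subsequence along which $\E Y^2$ converges. Along it, Proposition~\ref{prop: structure} shows that $Y$ converges to a normal law, possibly degenerate. Lemma~\ref{lem: chaos}(ii) then gives \eqref{eq: small op}.

Finally, if $L<\infty$ then $\sigma$ has a density $h\in L^2$. Hence $T\Mx(\sigma)^2\le\max_j\int_{Q_j}h^2\to0$, while $Tv\gtrsim1$. So \eqref{eq: Feller} holds. \qed

\section{Examples}\label{sec: examples}

\subsection{Power singularities}

Let $d\rho=|\lm|^{-\alpha}\mathbf 1_{[-1,1]}(\lm)\,d\lm$ with $0<\alpha<1$. Call the pair $(a,b)$ \emph{exceptional} if $g(0)=0$, that is, if the derivative of $1/r(2iy)$ takes the same value at $a$ and at $b$. This derivative vanishes at $0$, is negative for $y>0$ and tends to $0$ at infinity. So every small $a>0$ belongs to an exceptional pair. Put
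\[
k=\begin{cases}2,&(a,b)\text{ is exceptional},\\1,&\text{otherwise},\end{cases}\qquad\qquad\beta=1-k(1-\alpha).
\]

The density of $\sigma$ has compact support and is bounded away from the origin. Near the origin, the density of $\nu$ is $\asymp|\lm|^{-\alpha}$ if $k=1$, and is bounded if $k=2$. That of $\rho_a\star\rho_a$ is $\asymp|\lm|^{1-2\alpha}$ if $\alpha>1/2$, and is at most logarithmic otherwise. So the density of $\sigma$ is in $L^2$ if $\beta<1/2$, and is $\asymp|\lm|^{-\beta}$ near the origin if $\beta\ge1/2$. Theorems~\ref{thm: order} and~\ref{thm: CLT} give:
\begin{center}
\begin{tabular}{c|ccc}
&$\beta<1/2$&$\beta=1/2$&$\beta>1/2$\\\hline
order of $V(T)$&$T$&$T\log T$&$T^{2\beta}$\\
CLT&holds&holds&fails
\end{tabular}
\end{center}
The threshold is thus $\alpha=1/2$ for ordinary pairs and $\alpha=3/4$ for exceptional ones. For $\alpha=1/2$, the variance is linear for exceptional pairs and of order $T\log T$ for all others, although $r(\cdot+2ia)\in L^4$. For an exceptional pair and $\alpha\ge3/4$, we have $gp\in L^2$ and $V_1=O(T)$, but $V$ is super-linear.

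For $\beta>1/2$ the limit law follows from the rescaling argument of \cite{DM}. By the Riemann--Lebesgue lemma and the first inequality in \eqref{eq: tail K}, $\sum_{j>k}K_j=o(|w_a|^{2k}+|w_b|^{2k})$ at infinity. Since $T\int_{-2T}^{2T}|w_y|^{2k}\lesssim T^{2\beta}$, and $V_1=O(T)$ when $k=2$, we get $\sum_{j\ne k}V_j=o(T^{2\beta})$.

Let $I^0$ be the multiple integral associated with the measure $|\lm|^{-\alpha}d\lm$ on $\R$. Rescaling frequencies by $T$ shows that $T^{-\beta}N_k$ has the law of a fixed multiple of
\[
I^0\Big(S_1(u)\big[G_k(s/T)-(u/T)^2H_k(s/T)\big]\mathbf 1_{[-T,T]^{2k}}\Big).
\]
The bracket is bounded on $[-T,T]^{2k}$, and tends pointwise to $G_k(0)$, which is non-zero (by Claim~\ref{clm: special} if $k=2$). Since $V_k\lesssim T^{2\beta}$, Fatou's lemma shows that $S_1(u)$ is square integrable. By dominated convergence, $N^*$ converges in law to a non-zero multiple of $I^0(S_1(u))$. This variable lies in the second Wiener chaos for ordinary pairs, and in the fourth for exceptional ones.

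\subsection{Singular spectral measures}

Let $0<d<1$. Suppose that $\rho$ has compact support, and that $\rho([\lm-t,\lm+t])\asymp t^d$ for all $\lm$ in the support and $0<t\le1$. Self-similar Cantor measures are examples, and for some of them $r$ does not tend to zero.

Then $\En(\sigma)\lesssim\Mx(\sigma)\lesssim T^{-d}$. Applying Lemma~\ref{lem: energy}(i) near a point of the support where $g\ne0$, we get $\En(\nu)\gtrsim T^{-d}$. Hence $V(T)\asymp T^{2-d}$, and the CLT holds, for every $a<b$.

\appendix

\section{Proof of Lemma \ref{lem: energy}}\label{app: energy}

(i) Let $J$ be an interval of length at most $1/T$. Each set $Q_j-J$ is covered by three consecutive intervals of the partition, whose indices differ from $j$ by amounts independent of $j$. By Cauchy--Schwarz, $(\mu\star\mu)(J)\le3\En(\mu)$. Cutting each $Q_j$ into four equal parts gives $(\mu\star\mu)([-\frac1{4T},\frac1{4T}])\ge\frac14\En(\mu)$. This proves the first two comparisons.

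The third follows from $T^2\mathbf 1_{|u|\le1/T}\le S_T(u)^2\lesssim T^2/(1+T^2u^2)$. For the fourth, use \eqref{eq: Parseval} with $T$ and with $2T$, and the inequality $S_{2T}^2\le4S_T^2$. For any finite real measure $\mu'$, this gives
\[
\iint S_T(\lm-\tau)^2d\mu'd\mu'\le8T^2\|\wh{\mu'}\|_{2,T}^2\le4\iint S_T(\lm-\tau)^2\,d|\mu'|\,d|\mu'| .
\]

(ii) The last display gives the case $q=2$. For $q=4$, apply that case to $\mu'*\mu'$ and $\mu*\mu$.

(iii) Testing on $\mathbf 1_{Q_j}$ gives the lower bound. The operator equals $BB^*$, where $B:L^2[-T,T]\to L^2(\mu)$ is the Fourier transform. For any $C^1$ function $F$, we have $\sup_{Q_j}|F|^2\le2T\int_{Q_j}|F|^2+2T^{-1}\int_{Q_j}|F'|^2$. So by Plancherel's theorem,
\[
\int|\wh h|^2d\mu\le\Mx(\mu)\sum_j\sup_{Q_j}|\wh h|^2\lesssim T\Mx(\mu)\|h\|^2 .
\]

(iv) The first statement follows from $\Mx(\mu)^2\le\En(\mu)\le\mu(\R)\Mx(\mu)$. The others follow from $T\En(\mu)\asymp\int_{-2T}^{2T}|\wh\mu|^2$ and Plancherel's theorem. \qed

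\section{Proof of Lemma \ref{lem: chaos}}\label{app: chaos}

(i) We use the characteristic function argument of Nualart and Ortiz-Latorre \cite{NO}; for related results on asymptotic independence see \cite{NR}. Let $\mathrm D$ be the Malliavin derivative and put $\psi_n(s)=\E e^{i(tY_n+sZ_n)}$. Gaussian integration by parts gives
\[
\psi_n'(s)=-\sum_{q>d}\frac1q\,\E\Big[e^{i(tY_n+sZ_n)}\big\langle\mathrm DI_q(h_{q,n}),\,t\,\mathrm DY_n+s\,\mathrm DZ_n\big\rangle\Big].
\]
By the product formula \cite[Ch.~2]{NP}, for $q\ge q'$ the variable $\langle\mathrm DI_q(h),\mathrm DI_{q'}(h')\rangle$ is a linear combination of the multiple integrals of the symmetrized contractions $h\otimes_\ell h'$, $1\le\ell\le q'$. The coefficients depend only on $q$ and $q'$. If $\ell<q$, then $\|h\otimes_\ell h'\|\le\|h\|_\op\|h'\|$.

In every pair that occurs above, the larger order exceeds $d$. So all these terms tend to zero in $L^2$, except those with $\ell=q=q'$, which are the constants $q\,\E I_q(h_{q,n})^2$. Therefore
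\[
\psi_n'(s)=-s\,\E Z_n^2\,\psi_n(s)+o(1)
\]
uniformly for $|s|\le|t|$. Integrating this equation from $0$ to $t$ proves (i).

(ii) We use the following part of a theorem of Adamczak and Wolff \cite[Theorem~1.3]{AW}, which extends moment estimates of Lata\l a \cite{La}. Let $P$ be a polynomial of degree at most $M$ on $\R^n$, and let $G$ be a standard Gaussian vector. Then for all $\gamma\ge2$ and $2\le q\le M$,
\[
\|P(G)-\E P(G)\|_{L^\gamma}\ge c_M\,\gamma\,\|\E\nabla^qP(G)\|_\op ,
\]
where $c_M>0$ depends only on $M$, and $\nabla^qP$ is the tensor of $q$-th derivatives. (These are the terms of their lower bound that correspond to partitions into two blocks.)

For $F=\sum_qI_q(h_q)$, the expected $q$-th derivative is $q!\,h_q$. Conditioning on finite-dimensional subspaces of $\HH$ is a contraction of $L^\gamma$, so the inequality extends to our setting:
\[
\|F_n\|_{L^\gamma}\ge c_M\,\gamma\,\|h_{q,n}\|_\op .
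\]
By hypercontractivity \cite[Theorem~5.10]{Jan}, $F_n$ is bounded in every $L^\gamma$. Its moments therefore converge to those of the normal limit, and $\lim_n\|F_n\|_{L^\gamma}\le C\sqrt\gamma$ with $C$ independent of $\gamma$. Hence $\limsup_n\|h_{q,n}\|_\op\le Cc_M^{-1}\gamma^{-1/2}$. Let $\gamma\to\infty$. \qed

\end{document}
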